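\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\ind}{ind}
\newcommand{\s}{\subseteq}
\newcommand{\cat}{{}^\smallfrown}

\title{A short proof of compactness for the power-set function of HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benhamou, Cummings, Goldberg, Hayut and Poveda proved that a singular cardinal
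$\kappa$ of uncountable cofinality with $2^{\cf(\kappa)}<\kappa$ is never the
least ordinal with a subset outside $\HOD$. We give a half-page proof: among the
offending sets, one would be least modulo an ordinal definable ultrafilter. We
also give direct proofs of their results on $\aleph_\omega$, on the cover
property, and on Magidor's covering theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns compactness at singular cardinals, that is, the tendency of a
property that holds below such a cardinal to persist at the cardinal itself. The
model result is \emph{Silver's theorem} \cite{Silver}: if $\kappa$ is singular
of uncountable cofinality and GCH holds below $\kappa$, then $2^\kappa=\kappa^+$.

\smallskip

Ordinal definability behaves in a similar way. Shelah \cite{Sh497} proved that
if $\kappa$ is a singular strong limit cardinal of uncountable cofinality, then
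$\mathcal P(\kappa)\s\HOD_x$ for some $x\s\kappa$;
Cummings--Friedman--Magidor--Rinot--Sinapova \cite{CFMRS} showed that this can
fail at countable cofinality; and Goldberg--Poveda \cite{GP} proved that a
singular cardinal of uncountable cofinality is singular in $\HOD$ whenever
stationarily many smaller ordinals are. Most recently,
Benhamou--Cummings--Goldberg--Hayut--Poveda \cite{BCGHP} studied
$\Delta(\HOD,V)$, the least ordinal with a subset outside $\HOD$. Our main
purpose is to give a simpler proof of their compactness theorem:

\begin{theorem}[{\cite[Theorem 1.2]{BCGHP}}]\label{thm:main}
If $\kappa$ is a singular cardinal, $\cf(\kappa)>\omega$ and
$2^{\cf(\kappa)}<\kappa$, then $\Delta(\HOD,V)\neq\kappa$.
\end{theorem}

The proof in \cite{BCGHP} first uses the Goldberg--Poveda theorem to find a
cofinal sequence of length $\cf(\kappa)$ in $\HOD$. Adapting the proof of
Shelah's theorem, it then stratifies $\mathcal P(\kappa)$ by a rank function,
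bounds each level by the Erd\H{o}s--Rado theorem, and well-orders each level by
coding it into $H_\kappa$. Our proof needs none of these steps. It uses only the
canonical well-ordering of $\OD$, basic properties of clubs, and the existence
of ultrafilters. It also yields a more general statement, free of cardinal
arithmetic:

\begin{theorem}\label{thm:fresh}
Let $\delta$ be an ordinal of uncountable cofinality $\mu$, and suppose that
every ultrafilter on $\mu$ extending the club filter is $\OD$. If $X\s\delta$
and $X\cap\alpha\in\OD$ for all $\alpha<\delta$, then $X\in\OD$.
\end{theorem}

As in \cite{BCGHP} and in the work of Shelah, we represent a set by the indices
of its initial segments and exploit well-foundedness modulo a countably complete
filter. The idea that a filter on the cofinality can serve as the missing
parameter is also Shelah's. In \cite{Sh835}, the work closest in spirit to ours,
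he recovers a function $f$ modulo an ideal $J[f,D]$ from that ideal and the
Galvin--Hajnal rank of $f$, where $J[f,D]$ is defined by comparing ranks over
extensions of the filter $D$. Our simplification has two sources. We define only
one counterexample, rather than a well-ordering, and for this an observation
about finite minima (Lemma~\ref{lem:least}) replaces the theory of ranks. And we
need no definable cofinal sequence, because any two continuous ones agree on a
club.

\smallskip

The rest of the note treats the other three results announced in the abstract of
\cite{BCGHP}. None of this material is needed for Theorem~\ref{thm:main}. The
first result shows that uncountable cofinality is essential.

\begin{theorem}[{\cite[Theorem 1.1]{BCGHP}}]\label{thm:omega}
If there is a measurable cardinal, then in some generic extension
$\aleph_\omega$ is a strong limit and equals $\Delta(\HOD,V)$. Conversely,
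$\Delta(\HOD,V)=\aleph_\omega$ implies that some inner model has a measurable
cardinal.
\end{theorem}

An inner model $M$ has the \emph{cover property at $\alpha$} if every
uncountable subset of $\alpha$ is contained in a member of $M$ of the same
cardinality. Lemma~\ref{lem:least} gives compactness of this property too.

\begin{theorem}[{\cite[Theorem 1.5]{BCGHP}}]\label{thm:cover}
Let $\kappa$ be a singular strong limit cardinal of uncountable cofinality. If
$\HOD$ has the cover property at every $\alpha<\kappa$, then it has the cover
property at $\kappa$.
\end{theorem}

The last result, Theorem~\ref{thm:magidor}, says that Magidor's covering theorem
needs its GCH hypothesis.

\smallskip

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:delta} proves
Theorems~\ref{thm:main} and~\ref{thm:fresh}, and then Theorem~\ref{thm:omega}.
Sections~\ref{sec:cover} and~\ref{sec:magidor} deal with covering, and
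Section~\ref{sec:questions} closes with a question.

\section{Preliminaries}\label{sec:prelim}

We work in ZFC and refer to \cite{Jech} for standard material. A set definable
from $\OD$ parameters is $\OD$, and a set of ordinals is in $\HOD$ exactly when
it is $\OD$. For $a\in\OD$, let $\ind(a)$ be the position of $a$ in the canonical
well-ordering of $\OD$. Thus $\ind\colon\OD\to\Ord$ is a definable injection. We
write $\OD_x$ and $\HOD_x$ when $x$ is allowed as a parameter.

\begin{lemma}\label{lem:small}
Let $\kappa$ be an infinite cardinal whose bounded subsets are all $\OD$. If $S$
is an $\OD$ set of $\OD$ sets and $|S|<\kappa$, then every subset of $S$ is $\OD$.
\end{lemma}
\begin{proof}
Listing $S$ in order of index gives an $\OD$ bijection between $S$ and an
ordinal below $\kappa$.
\end{proof}

Let $\mu=\cf(\delta)>\omega$. A \emph{ladder} for $\delta$ is a strictly
increasing, continuous, cofinal map $c\colon\mu\to\delta$. Any two ladders $c,c'$
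agree on a club, namely at the limit ordinals $i$ with $\sup c[i]=\sup c'[i]$.
A \emph{club ultrafilter} is an ultrafilter on $\mu$ containing every club. For
such a $U$ and $f,h\colon\mu\to\Ord$, we write $f\le_U h$ if
$\{i\mid f(i)\le h(i)\}\in U$.

\section{The first point of disagreement}\label{sec:delta}

\subsection{Singular cardinals of uncountable cofinality}

An ultrapower of the ordinals is usually ill-founded. Nevertheless, any given
family of functions has a least element in a suitably chosen ultrapower.

\begin{lemma}\label{lem:least}
Let $\mu$ be regular and uncountable, and let $\mathcal F$ be a nonempty set of
functions from $\mu$ to $\Ord$. There are a club ultrafilter $U$ and
$f\in\mathcal F$ such that $f\le_U h$ for all $h\in\mathcal F$.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the set of pointwise minima of nonempty finite subsets of
$\mathcal F$. The relation ``$h<g$ on a club'' is well-founded, since countably
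many clubs have a common point. Let $g$ be minimal in $\mathcal G$ for this
relation. Then the sets
\[
S_h:=\{i<\mu\mid g(i)\le h(i)\}\qquad(h\in\mathcal G)
\]
are stationary, and $S_h\cap S_{h'}=S_{\min(h,h')}$. Hence some club ultrafilter
$U$ contains them all. Being the minimum of finitely many members of
$\mathcal F$, the function $g$ agrees with one of them on a set in $U$. That
member is the desired $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fresh}]
Let $\mathcal B$ be the set of all $X\s\delta$ such that $X\notin\OD$ but
$X\cap\alpha\in\OD$ for every $\alpha<\delta$, and suppose that
$\mathcal B\ne\emptyset$. Fix any ladder $c$ for $\delta$, and for
$X\in\mathcal B$ put $f_X(i):=\ind(X\cap c(i))$. By Lemma~\ref{lem:least}, there
are a club ultrafilter $U$ and $X\in\mathcal B$ such that
\begin{equation}\label{eq:least}
f_X\le_U f_Y\quad\text{for all }Y\in\mathcal B.
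\end{equation}
If $X'\in\mathcal B$ also satisfies \eqref{eq:least}, then
$X\cap c(i)=X'\cap c(i)$ for unboundedly many $i$, so $X'=X$. Moreover,
\eqref{eq:least} does not depend on $c$, since any two ladders agree on a set in
$U$. Thus $X$ is definable from $\delta$ and $U$, as the unique member of
$\mathcal B$ satisfying \eqref{eq:least} for every ladder. Since $U$ is $\OD$, so
is $X$. This contradicts $X\in\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that every bounded subset of $\kappa$ is $\OD$. By
Lemma~\ref{lem:small} with $S=\mathcal P(\cf(\kappa))$, every ultrafilter on
$\cf(\kappa)$ is $\OD$. By Theorem~\ref{thm:fresh}, $\mathcal P(\kappa)\s\HOD$.
\end{proof}

\begin{remark}
The set $\mathcal P(\alpha)$ has an $\OD$ well-ordering if and only if
$\mathcal P(\alpha)\s\OD$, so we have also proved the well-ordering form of the
theorem \cite[Theorem~1.3]{BCGHP}. The proof relativizes to any parameter $x$.
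When $\kappa$ is a strong limit and $x\s\kappa$ codes all bounded subsets of
$\kappa$, it gives Shelah's theorem that $\mathcal P(\kappa)\s\HOD_x$.
\end{remark}

\subsection{Singular cardinals of countable cofinality}

We turn to Theorem~\ref{thm:omega}. The plan is that of \cite{BCGHP}: interleave
collapses, in the manner of Magidor \cite{Magidor}, between every other point of
a Prikry sequence, and code the collapses into $\HOD$ while leaving out the
skipped points. We dispense with the guiding generic, the projected forcing and
the preparation of the ground model. For a related construction from one
measurable, see Gitik--Golshani \cite{GG}. We quote two classical facts.

\begin{fact}[Dodd--Jensen \cite{DJ}]\label{fact:DJ}
If no inner model has a measurable cardinal, then every countable set of
ordinals is contained in a set of ordinals of size at most $\aleph_1$ that lies
in the core model, and hence in $\HOD$.
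\end{fact}

\begin{fact}[McAloon coding \cite{McAloon}]\label{fact:code}
For every set of ordinals $x$ and cardinal $\kappa$, there is a generic extension
$W$ with no new subsets of $\kappa$ such that $x\in\HOD^W\s\HOD^V_x$.\footnote{One
forces enough instances of GCH above $\kappa$ and then writes $x$ into the
continuum function there. The posets are $\kappa^+$-closed, weakly homogeneous
and $\OD_x$.}
\end{fact}

Fix a normal measure $\mathcal U$ on $\kappa$. Conditions in the Levy collapse
$\Col(\alpha^+,{<}\gamma)$ are partial functions $c$ on $\gamma\times\alpha^+$ of
size at most $\alpha$ with $c(\xi,\eta)<\xi$.

\begin{definition}
A \emph{stem} is a finite sequence
$s=\langle(\alpha_i,\beta_i,c_i)\mid i\le n\rangle$ such that:
\begin{enumerate}
\item $\alpha_0=\beta_0=\omega$, and $\alpha_1<\beta_1<\dots<\alpha_n<\beta_n$
are inaccessibles below $\kappa$;
\item $c_i\in\Col(\alpha_i^+,{<}\alpha_{i+1})$ for $i<n$, and
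$c_n\in\Col(\alpha_n^+,{<}\kappa)$.
\end{enumerate}
A \emph{promise} is a function $F$, defined on the pairs $\alpha<\beta$ from a
set $A_F\in\mathcal U$ of inaccessibles, with
$F(\alpha,\beta)\in\Col(\alpha^+,{<}\kappa)$. We write $F'\le F$ if
$A_{F'}\s A_F$ and $F'(\alpha,\beta)\supseteq F(\alpha,\beta)$ for all
$\alpha<\beta$ in $A_{F'}$.

The poset $\mathbb P$ consists of all pairs $(s,F)$ of a stem and a promise. We
put $(s',F')\le(s,F)$ if $F'\le F$ and $s'$ is obtained from $s$ by enlarging the
$c_i$ and appending triples $(\alpha,\beta,c)$ with $\alpha,\beta\in A_F$ and
$c\supseteq F(\alpha,\beta)$. The extension is \emph{direct} if nothing is
appended.
\end{definition}

If $(\alpha,\beta,c)$ is appended to $s$, then $s\in V_\alpha$. Let $F^{>\xi}$
denote the restriction of $F$ to pairs above $\xi$. A decreasing sequence of
promises of length $\xi<\kappa$ has a lower bound: intersect the domains,
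restrict above $\xi$, and take unions.

\begin{lemma}[Prikry property]\label{lem:prikry}
Every condition $(s^*,F^*)$ has a direct extension deciding any given sentence
$\varphi$.
\end{lemma}
\begin{proof}
List the stems as $\langle s_\xi\mid\xi<\kappa\rangle$ in order of rank, so that
$s_\xi\in V_\alpha$ implies $\xi<\alpha$ for inaccessible $\alpha$. Recursively
choose $F_\xi$ below $F^*$ and all earlier $F_\eta$, making $(s_\xi,F_\xi)$
decide $\varphi$ if possible. On
$A:=\{\alpha>0\mid\forall\xi<\alpha\ (\alpha\in A_{F_\xi})\}$ define
$F(\alpha,\beta):=\bigcup_{\xi<\alpha}F_\xi(\alpha,\beta)$. Then $F\le F^*$, and
$F^{>\xi}\le F_\xi$ for all $\xi$. Call $s$ \emph{good} if $(s,F)$ decides
$\varphi$. We have:
\begin{equation}\label{eq:good}
\text{if $F'\le F$ and $(s,F')$ decides $\varphi$, then $s$ is good.}
\end{equation}
Indeed, if $s=s_\xi$ then $(F')^{>\xi}$ was a candidate for $F_\xi$, so
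$(s,F_\xi)$ decides $\varphi$. An extension of $(s,F)$ appends only triples with
$\alpha>\xi$, so it is compatible with $(s,F_\xi)$. Hence $(s,F)$ decides
$\varphi$ in the same way.

\begin{claim}
If $s$ is not good, there is $B_s\s A$ in $\mathcal U$ such that no stem
$s\cat(\alpha,\beta,c)$ with $\alpha,\beta\in B_s$ and
$c\supseteq F(\alpha,\beta)$ is good.
\end{claim}
\begin{proof}[Proof of claim]
Otherwise Rowbottom's theorem gives a set in $\mathcal U$ all of whose pairs
admit such a $c$, always with the same decision of $\varphi$. Choosing these $c$
defines a promise $F'\le F$. The non-direct extensions of $(s,F')$ are dense
below it, and each of them extends some
$(s\cat(\alpha,\beta,F'(\alpha,\beta)),F)$. So $(s,F')$ decides $\varphi$,
contrary to \eqref{eq:good}.
\end{proof}

Let $B\in\mathcal U$ be the set of $\alpha\in A$ that lie in $B_s$ for every stem
$s\in V_\alpha$ that is not good. Take an extension of
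$(s^*,F\restriction[B]^2)$ deciding $\varphi$. Its stem is good by
\eqref{eq:good}. By the claim, the stem stays good as we delete the appended
triples one at a time, starting with the last. We end with a good $s$ such that
$(s,F)$ directly extends $(s^*,F^*)$.
\end{proof}

A generic $G\s\mathbb P$ yields a sequence
$\langle\alpha_i,\beta_i\mid i<\omega\rangle$ cofinal in $\kappa$, and generic
functions $g_i$ for $\Col(\alpha_i^+,{<}\alpha_{i+1})$. Fix in $V$ a set of
ordinals $a$ coding $V_\kappa$. Let $x$ be the set of ordinals that codes $a$ and
$\langle g_i\mid i<\omega\rangle$ by G\"odel pairing.

\begin{lemma}\label{lem:bounded}
In $V[G]$, every bounded subset of $\kappa$ lies in $L[x]$, and
$\kappa=\aleph_\omega$ is a strong limit.
\end{lemma}
\begin{proof}
Fix $n$ and a name $\tau$ for a subset of $\alpha_n$. A condition whose stem
contains $\alpha_0,\dots,\alpha_n$ splits as $(l,r)$, where
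$l\in\mathbb L:=\prod_{i<n}\Col(\alpha_i^+,{<}\alpha_{i+1})$ and $r$ is the rest.
On such conditions the order is the product order. We have
$|\mathbb L|\le\alpha_n$, and decreasing sequences of direct extensions of $r$ of
length at most $\alpha_n$ have direct lower bounds. Apply Lemma~\ref{lem:prikry}
once for each $(l,\xi)\in\mathbb L\times\alpha_n$. This extends any $r$ to an
$r^*$ such that, for each $\xi<\alpha_n$, the condition $(l,r^*)$ decides
``$\xi\in\tau$'' for densely many $l$. Some such $r^*$ occurs in $G$. Then
$\tau_G$ is computed from $g_0,\dots,g_{n-1}$ and the set
$\{(l,\xi)\mid(l,r^*)\Vdash\xi\in\tau\}\in V_\kappa$, so $\tau_G\in L[x]$.

This also shows that $\mathcal P(\alpha_n)^{V[G]}$ is a surjective image of
$\mathcal P(\mathbb L\times\alpha_n)^V$, and hence of $\alpha_{n+1}$. So $\kappa$
is a strong limit cardinal in $V[G]$. The $g_i$ leave only finitely many infinite
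cardinals below each $\alpha_n$, so $\kappa=\aleph_\omega$.
\end{proof}

\begin{lemma}\label{lem:undefinable}
In $V[G]$, the set $b:=\{\beta_i\mid i<\omega\}$ is not $\OD_x$.
\end{lemma}
\begin{proof}
Suppose $(s,F)$ forces that a certain formula defines $\dot b$ from $\dot x$ and
certain ordinals. Pick $\alpha\in A_F$ with $s\in V_\alpha$. Since
$\Col(\alpha^+,{<}\kappa)$ is $\kappa$-cc, there are $\beta<\beta'$ in $A_F$
above $\alpha$ such that $c:=F(\alpha,\beta)\cup F(\alpha,\beta')$ is a function.
Both
\[
p:=(s\cat(\alpha,\beta,c),F^{>\beta'})\quad\text{and}\quad
p':=(s\cat(\alpha,\beta',c),F^{>\beta'})
\]
extend $(s,F)$, and replacing $\beta$ by $\beta'$ in that triple is an
isomorphism between the cones below them. It sends a generic containing $p$ to a
generic containing $p'$ with the same extension and the same $x$, but a different
$b$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
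Apply Fact~\ref{fact:code} in $V[G]$ to obtain $W$. There $\kappa=\aleph_\omega$
is still a strong limit, and its bounded subsets lie in $L[x]\s\HOD^W$. By
Lemma~\ref{lem:undefinable}, $b\notin\HOD^W$.

For the converse we follow \cite{BCGHP}. Suppose that no inner model has a
measurable cardinal and that all bounded subsets of $\aleph_\omega$ are $\OD$.
Given $X\s\aleph_\omega$, the set $\{\ind(X\cap\aleph_n)\mid n<\omega\}$ is $\OD$
by Fact~\ref{fact:DJ} and Lemma~\ref{lem:small}. Hence so is $X$.
\end{proof}

\begin{remark}
In \cite{BCGHP} the promised collapse depends on $\alpha$ alone. We let it depend
on $\beta$ because the Prikry property requires this. Otherwise a future point
$\beta_i$ can be chosen beyond the support of the promised $c_i$, and no direct
extension decides whether $g_i(\beta_i,0)=0$.
\end{remark}

\section{The covering property for $(\HOD,V)$}\label{sec:cover}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
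Let $\mu:=\cf(\kappa)$. Sets of size $\kappa$ are covered by $\kappa$, so fix an
uncountable cardinal $\lambda<\kappa$. By a \emph{cover} of $X$ we mean an $\OD$
set of ordinals of size at most $\lambda$ containing $X$. Let $\mathcal B$ be the
set of all $X\in[\kappa]^{\le\lambda}$ with no cover, and suppose that
$\mathcal B\neq\emptyset$. By hypothesis its members are unbounded in $\kappa$,
so $\mu\le\lambda$.

Fix a ladder $c$ for $\kappa$. For $X\in\mathcal B$, let $f_X(i)$ be the least
index of a cover of $X\cap c(i)$, and let $T_X$ be the union of these $\mu$ many
covers. Then $|T_X|\le\lambda$, and for $Y\in\mathcal B$,
\begin{equation}\label{eq:cover}
\text{if $f_Y(i)=f_X(i)$ for unboundedly many $i$, then $Y\s T_X$.}
\end{equation}
For each club ultrafilter $U$, let $\mathcal B_U$ be the set of $X\in\mathcal B$
with $f_X\le_U f_Y$ for all $Y\in\mathcal B$. This set does not depend on $c$,
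and $|\bigcup\mathcal B_U|\le\lambda$ by \eqref{eq:cover}. Therefore
$Z:=\bigcup_U\bigcup\mathcal B_U$ is $\OD$, and
$|Z|\le\lambda\cdot2^{2^\mu}<\kappa$.

By Lemma~\ref{lem:least}, some $X\in\mathcal B$ is a subset of $Z$. Let
$e\colon\otp(Z)\to Z$ be the increasing enumeration, which is $\OD$. The set
$e^{-1}[X]$ is bounded in $\kappa$, so it has a cover $Y\s\otp(Z)$. Then $e[Y]$
is a cover of $X$, a contradiction.
\end{proof}

\section{The optimality of Magidor's covering theorem}\label{sec:magidor}

Magidor proved that an inner model of GCH has the cover property at every
ordinal, provided it computes cofinalities correctly and covers countable sets
of ordinals by countable sets \cite[Theorem~2.33]{AM}. The counterexample without
GCH in \cite[\S5]{BCGHP} comes from an analysis of a subforcing of Merimovich's
extender-based Magidor--Radin forcing. We use the same outer model, but take as
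inner model $V[x]$ for a single $x\s\kappa$. Only the following general
properties of the forcing are then needed.

\begin{fact}[Merimovich \cite{Mer}]\label{fact:mer}
Assume GCH, and suppose that $\kappa$ carries a Mitchell increasing
$\omega_1$-sequence of $(\kappa,\kappa^{++})$-extenders whose ultrapowers compute
$\kappa^{++}$ correctly. Then some cardinal-preserving $\kappa^{++}$-cc poset
$\mathbb Q$ forces that $\kappa$ is a strong limit of cofinality $\omega_1$, and
that $2^\alpha=\alpha^{++}$ for $\alpha=\kappa$ and for a club of
$\alpha<\kappa$. Moreover, $\mathbb Q$ is $\kappa$-proper: if $\chi$ is large,
$\mathbb Q\in N\prec H_\chi$, $|N|=\kappa$, $\kappa+1\s N$ and
${}^{<\kappa}N\s N$, then every condition in $N$ has an $(N,\mathbb Q)$-generic
extension.
\end{fact}

\begin{theorem}[{\cite[Theorem 1.7]{BCGHP}}]\label{thm:magidor}
Any generic extension $W$ by $\mathbb Q$ has an inner model $M$ such that:
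\begin{enumerate}
\item $M$ and $W$ have the same cofinalities, the same bounded subsets of
$\kappa$, and the same $\omega$-sequences of ordinals;
\item $(2^\kappa)^M=\kappa^+$, and some subset of $\kappa$ of size $\aleph_1$ in
$W$ is contained in no member of $M$ of size $\aleph_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By $\kappa$-properness and density, $W$ has the following property.
\begin{itemize}
\item[$(*)$] Given countably many finitary functions on an ordinal
$\theta>\kappa$, some $N\in V$ of size $\kappa$ with $\kappa+1\s N\s\theta$ is
closed under all of them.
\end{itemize}
In $W$, let $x\s\kappa$ code $H_\kappa$ and a ladder for $\kappa$, and put
$M:=V[x]$.

(1) The two models have the same $H_\kappa$, both see that $\kappa$ is singular,
and regular cardinals of $V$ above $\kappa$ remain regular in $W$. So they have
the same regular cardinals, and hence the same cofinalities. By $(*)$, the range
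of any $f\colon\omega\to\Ord$ in $W$ is contained in a set $N$ for which there is
a bijection $e\colon N\to\kappa$ in $V$. As $\cf(\kappa)>\omega$, we have
$e\circ f\in H_\kappa\s M$, so $f\in M$.

(2) Let $y\in\mathcal P(\kappa)^M$. Then $y\in L_\theta[a,x]$ for some regular
$\theta>\kappa$ and some $a\s\theta$ in $V$. Applying $(*)$ to Skolem functions,
we find an elementary substructure of $(L_\theta[a,x],\in,a,x)$ that contains $y$
and whose set of ordinals is an $N$ as in $(*)$. Its transitive collapse is
$L_{\bar\theta}[\bar a,x]$, where $\bar\theta=\otp(N)<\kappa^+$ and
$\bar a\in V$ is the collapse of $a\cap N$. The collapse fixes $y$. By GCH in $V$
there are only $\kappa^+$ pairs $(\bar\theta,\bar a)$, so
$(2^\kappa)^M=\kappa^+$.

It follows that at most $\kappa^+\cdot2^{\aleph_1}=\kappa^+$ subsets of $\kappa$
in $W$ are contained in members of $M$ of size $\aleph_1$. But
$\kappa^{\aleph_1}=2^\kappa=\kappa^{++}$ in $W$.
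\end{proof}

\section{Open questions}\label{sec:questions}

We do not know whether the assumption $2^{\cf(\kappa)}<\kappa$ can be dropped
from Theorem~\ref{thm:main}; this is \cite[Question~6.1]{BCGHP}. Our proof uses
it only to make one ultrafilter ordinal definable, and a positive answer to the
following would remove it.

\begin{question}
Does Theorem~\ref{thm:fresh} remain true if the hypothesis on ultrafilters is
replaced by $\mathcal P(\mu)\s\HOD$?
\end{question}

\end{document}
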